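\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathrm T}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Bessel moments with arbitrary masses]{Quadratic relations for Bessel moments with arbitrary masses, and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Bessel moments, Feynman integrals, Wro\'nskian matrices, differential Galois groups. \textit{Subject Classification (AMS 2020)}: 33C10, 12H05, 34M35, 11B68, 81T18.}

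\begin{abstract}
We extend the Broadhurst--Roberts quadratic relations, and Zhou's off-shell version of them, from equal masses to arbitrary positive masses, with closed formulae for the de Rham and Betti matrices. We then determine all algebraic relations among off-shell Bessel moments as functions of the external momentum. For every loop order and every choice of masses, the homogeneous differential equation has the full orthogonal or symplectic group as its Galois group. The quadratic relations and the signs of the Wro\'nskian determinants account for all non-linear relations, even when different loop orders, different masses and uncut Feynman integrals are taken together.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In two space-time dimensions, the sunrise diagram with internal masses $m_1,\dots,m_n$ and squared momentum $u$ is a constant multiple of the Bessel moment
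\begin{equation}\label{eq:G}
G(u)=\int_0^\infty I_0(\sqrt ut)K_0(m_1t)\cdots K_0(m_nt)\,t\dd t .
\end{equation}
Its companions arise by exchanging some of the modified Bessel functions $I_0$ and $K_0$. When all masses and $u$ equal $1$, Broadhurst and Roberts \cite{BR} conjectured quadratic relations among these moments. Relations of this form were proved by Fres\'an--Sabbah--Yu \cite{FSY} and by Zhou \cite[Theorem 1.2]{Zhou}, and Chuang and Yu \cite{Chuang} treated even powers of $t$. Zhou obtained them as the $u\to1^-$ limit of an off-shell relation \cite[Theorem 1.1]{Zhou}, which can be written as
\begin{equation}\label{eq:Zhou}
\mathbf W_m^\T(u)\,|\mathcal L_m(u)|\mathbf V_m(u)\,\mathbf W_m(u)=\mathbf S_m^{-1}.
\end{equation}
Here $\mathbf W_m$ is the Wro\'nskian matrix of $m=n-1$ moments with $m_1=\dots=m_n=1$, the parameter $u$ lies below the first threshold, $\mathcal L_m\mathbf V_m$ is rational in $u$, and $\mathbf S_m$ is constant.

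We improve this theorem in two ways. We remove every restriction on the positive masses and on the range of $u>0$, and we prove that the resulting relations are the only ones.

Fix positive numbers $x_1,\dots,x_N$, and write $[N]=\{1,\dots,N\}$ and $\vartheta=t\,\mathrm d/\mathrm dt$. For $T\subset[N]$, let $Z_{T,j}(t)$ be $I_0(x_jt)$ if $j\in T$, and $K_0(x_jt)$ otherwise. Call $T$ \emph{short} if $\sum_{j\in T}x_j<\sum_{j\notin T}x_j$. For $S\subset[N]$ put
\begin{equation}
Y_{T,S}(t)=\prod_{j\in S}\vartheta Z_{T,j}(t)\prod_{j\notin S}Z_{T,j}(t),\qquad M_{T,S}(s)=\int_0^\infty Y_{T,S}(t)\,t^{s-1}\dd t .
\end{equation}
The integral converges when $T$ is short and $\re s>0$. A \emph{cycle} is a vector $a=\sum_Ta_Te_T$ in the complex vector space $\mathcal C$ with basis $(e_T)_{T\subset[N]}$. It is \emph{short} if it is supported on short sets. It is \emph{cut} if it is short and lies in the image of
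\[
L\colon\mathcal C\to\mathcal C,\qquad Le_T=\sum_{j\notin T}e_{T\cup\{j\}} .
\]
We define $Y_{a,S}$ and $M_{a,S}$ by linearity, and set
\[
P_{a,R}=\sum_{j\in R}x_j^2\,M_{a,R\smallsetminus\{j\}}(2)\qquad(R\subset[N]).
\]
Finally, let $\mathsf B_k$ be the Bernoulli numbers, let $\phi(s)=\frac\pi2\cot\frac{\pi s}2$, and define
\begin{equation}
\kappa(R,R')=(-1)^i\frac{i!\,(h-i)!}{(h+1)!},\qquad i=|R\cap R'|,\quad h=\max\{|R|,|R'|\},
\end{equation}
when $|R|+|R'|=N-1$. For all other pairs, $\kappa(R,R')=0$.

\begin{theorem}[Quadratic relations for arbitrary masses]\label{thm:quad}
Let $x_1,\dots,x_N$ be any positive numbers.

\textup{(a)} All cut cycles $a,b$ satisfy
\begin{equation}\label{eq:quad}
\sum_{R,R'}P_{a,R}\,\mathbf D_{R,R'}\,P_{b,R'}=\sum_{T,T'}a_T\,\mathbf B_{T,T'}\,b_{T'},
\end{equation}
with de Rham matrix $\mathbf D_{R,R'}=(-1)^{|R|+1}\kappa(R,R')$ and Betti matrix
\begin{equation}\label{eq:Betti}
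\mathbf B_{T,T'}=(-1)^{|T|}\begin{cases}
(-1)^l\pi^{2l}\,\mathsf B_{2l}/(2l),&T\cap T'=\varnothing,\ N+1-|T|-|T'|=2l\in2\mathbb Z,\\
\kappa(T^c,T'^c),&\text{otherwise.}\end{cases}
\end{equation}

\textup{(b)} For short sets $T,T'$ and $0<\re s<2$, we have
\begin{multline}\label{eq:twist}
\sum_{j=1}^Nx_j^2\sum_{S\sqcup S'=[N]\smallsetminus\{j\}}(-1)^{|S|}M_{T,S}(s)M_{T',S'}(2-s)\\
=\begin{cases}(-1)^{|T|+1}\phi^{(N-|T|-|T'|)}(s),&T\cap T'=\varnothing,\\0,&\text{otherwise.}\end{cases}
\end{multline}
\end{theorem}

Masses may coincide, and signed sums $\sum_j\pm x_j$ may vanish. The on-shell relations are therefore a special case and require no limit (see the end of \S\ref{sec:quad}).

Now take $N=n+1$ and $(x_1,\dots,x_N)=(m_1,\dots,m_n,\sqrt u)$, and write $D=\mathrm d/\mathrm du$. A \emph{type} is a pair $(\mathbf m,s)$, where $\mathbf m=\{m_1,\dots,m_n\}$ is a non-empty multiset of positive numbers and $s\in\{1,2\}$. We exclude the elementary case $(n,s)=(1,2)$. The \emph{thresholds} are the non-zero numbers $(\pm m_1\pm\dots\pm m_n)^2$, and they divide $(0,\infty)$ into open \emph{chambers}. On a chamber $J$, the functions
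\[
F_a(u)=M_{a,\varnothing}(s),\qquad a\text{ short},
\]
form a vector space $U_J$. If $s=2$, let $U_J^\circ$ be the subspace coming from cut cycles. If $s=1$, let $U_J^\circ=U_J$. Averaging $a$ over the permutations of equal masses $m_j$ does not change $F_a$, and we always represent $F_a$ by such a \emph{symmetric} cycle.

Let $k_1,\dots,k_p$ be the multiplicities in $\mathbf m$. Put $d=\prod_i(k_i+1)$ and
\begin{equation}\label{eq:r}
r=\begin{cases}d,&s=1,\\ d-\big(\text{largest coefficient of }(1+q)\prod_i(1+q+\dots+q^{k_i})\big),&s=2.\end{cases}
\end{equation}

\begin{theorem}[Wro\'nskian algebra for arbitrary masses]\label{thm:W}
For every type and every chamber $J$, we have $\dim U_J=d$, and $U_J^\circ$ is the solution space of an irreducible operator $\mathcal L\in\C(u)[D]$ of order $r$. The Wro\'nskian matrix $\mathbf W=(D^{i-1}F_{a_j})_{1\le i,j\le r}$ of a basis of $U_J^\circ$ satisfies
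\begin{equation}\label{eq:WVW}
\mathbf W^\T(u)\,\mathbf V(u)\,\mathbf W(u)=\mathbf C .
\end{equation}
Here $\mathcal L$ and $\mathbf V\in\mathrm{GL}_r(\C(u))$ do not depend on $J$. The constant matrix $\mathbf C=(-1)^n\mathbf C^\T$ is invertible. Its $(i,j)$ entry is the value on $(a_i,a_j)$ of the right-hand side of \eqref{eq:quad} if $s=2$, and of \eqref{eq:twist}, extended bilinearly, if $s=1$.

The differential Galois group of $\mathcal L$ over $\C(u)$ is the full isometry group of $\mathbf C$. It is thus $\mathrm O_r(\C)$ for even $n$, and $\mathrm{Sp}_r(\C)$ for odd $n$.
\end{theorem}

In particular, $w=\det\mathbf W$ is a square root of the rational function $\det\mathbf C/\det\mathbf V$. Extend $F_{a_1},\dots,F_{a_r}$ to a basis $F_{a_1},\dots,F_{a_d}$ of $U_J$, and put $\mathbf X=(D^{i-1}F_{a_j})_{1\le i\le r<j\le d}$. The uncut Feynman integral \eqref{eq:G} is one of these additional functions.

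\begin{theorem}[Completeness]\label{thm:complete}
\textup{(a)} On a chamber for $\mathbf m$, every moment $M_{T,S}(k)$ with $T$ short and $k\in\mathbb Z_{>0}$ is a $\C(\sqrt u)$-linear combination of $1$, $\log u$, and entries of the matrices $\mathbf W,\mathbf X$ of types $(\mathbf m',s)$ with $\mathbf m'\subset\mathbf m$ and $s\equiv k\pmod2$.

\textup{(b)} Take any finite collection of distinct types, indexed by $i$, and an open interval in $(0,\infty)$ free of their thresholds. Let $\mathbb F$ be the finite extension of $\C(u)$ generated by the $w_i$. The ideal of polynomial relations over $\mathbb F$ among $\log u$ and the entries of all $\mathbf W_i$ and $\mathbf X_i$ is generated by
\begin{equation}\label{eq:gens}
\mathbf W_i^\T\mathbf V_i\mathbf W_i=\mathbf C_i,\qquad\det\mathbf W_i=w_i .
\end{equation}
For a single type, the ideal of relations over $\C(u)$ is generated by \eqref{eq:WVW} alone.
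\end{theorem}

The closest precedent for Theorem \ref{thm:quad} is the work of Lee and Pomeransky \cite{LP}. Away from thresholds, they found bilinear relations with trigonometric constants for unequal masses and generic dimension and exponents. They derived constraints on Bessel moments from these by expanding in the regulators. Goto \cite{Goto} had earlier given twisted period relations for the underlying Lauricella function $F_C$. Part (b) of Theorem \ref{thm:quad} is an order-zero counterpart of these identities, with a proof that remains valid at thresholds. Part (a) gives a closed form, for all $N$, at the resonant value $s=2$ where the trigonometric constants have poles. The theory in \cite{FSY2} provides quadratic relations for self-dual connections in general, but leaves the two matrices to be computed.

Regarding Theorems \ref{thm:W} and \ref{thm:complete}, Maennel and Vanhove \cite[Proposition 15.2]{MV} proved that the equal-mass operator is irreducible. For pairwise distinct masses and $s=2$, the number \eqref{eq:r} is the order predicted by Lairez and Vanhove \cite{LV}. Goto and Koike \cite{GK} studied the Zariski closure of the monodromy of $F_C$, where all masses move independently. In our setting only $u$ moves and the masses may be special. Thresholds can then collide, so the local monodromies need not be pseudo-reflections. We overcome this with one explicit solution that is holomorphic at every threshold where collisions can occur.

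Theorem \ref{thm:quad} is proved in \S\ref{sec:quad}. In \S\ref{sec:W} we construct $\mathcal L$ and study its monodromy. In \S\ref{sec:Gal} we compute the Galois groups and finish the proofs of Theorems \ref{thm:W} and \ref{thm:complete}.

\section{Quadratic relations}\label{sec:quad}
In \S\ref{subsec:two} we obtain \eqref{eq:twist} from a Wro\'nskian whose two functions are evaluated at different points. In \S\ref{subsec:res} we let $s\to0$ and obtain \eqref{eq:quad}.

\subsection{Two-point Wro\'nskians}\label{subsec:two}
Regard $Y_a=(Y_{a,S})_S$, $M_a=(M_{a,S})_S$ and $P_a=(P_{a,R})_R$ as vectors in $\mathcal C=(\C^2)^{\otimes N}$, so that $Y_T=\bigotimes_j(Z_{T,j},\vartheta Z_{T,j})$. Define
\[
(Av)_S=\sum_{j\notin S}v_{S\cup\{j\}},\qquad(Ev)_S=\sum_{j\in S}x_j^2v_{S\smallsetminus\{j\}},\qquad\langle v,v'\rangle=\sum_S(-1)^{|S|}v_Sv'_{S^c}.
\]
Then $P_a=EM_a(2)$, and Bessel's equation $\vartheta^2Z_{T,j}=x_j^2t^2Z_{T,j}$ gives
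\begin{equation}\label{eq:sys}
\vartheta Y_a=(A+t^2E)Y_a .
\end{equation}
The form $\langle\,,\rangle$ is the $N$-th tensor power of the determinant on $\C^2$. It is non-degenerate and $(-1)^N$-symmetric. Each of $A,E,L$ is a sum of traceless matrices acting on single factors, and is therefore skew-adjoint.

The next proof uses a Christoffel--Darboux identity, of the kind familiar from the Bessel kernel \cite{TW}.

\begin{proof}[Proof of Theorem \ref{thm:quad}(b)]
By \eqref{eq:sys} and skew-adjointness, we have for $\rho>0$
\begin{equation}\label{eq:CD}
\frac{\partial}{\partial\tau}\langle Y_T(\rho\tau),Y_{T'}(\tau)\rangle=(1-\rho^2)\,\tau\,\langle Y_T(\rho\tau),EY_{T'}(\tau)\rangle .
\end{equation}
The bracket on the left tends to $0$ as $\tau\to\infty$. It is the product over $j$ of
\[
Z_{T,j}(\rho\tau)\,(\vartheta Z_{T',j})(\tau)-(\vartheta Z_{T,j})(\rho\tau)\,Z_{T',j}(\tau).
\]
As $t\to0^+$, the pair $(Z,\vartheta Z)$ equals
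\begin{equation}\label{eq:small}
(1,0)\ \text{ for }Z=I_0(x_jt),\qquad(\gamma_j-\log t,-1)\ \text{ for }Z=K_0(x_jt),
\end{equation}
up to $O(t^2\log t)$, where $\gamma_j$ is a constant. As $\tau\to0^+$, the $j$-th factor therefore tends to $0$, $-1$, $1$ or $\log\rho$, according as $j$ lies in both sets, in $T$ only, in $T'$ only, or in neither.

The left-hand side of \eqref{eq:twist} is $\langle M_T(s),EM_{T'}(2-s)\rangle$. This is the absolutely convergent integral
\[
\int_0^\infty\!\!\int_0^\infty\langle Y_T(t),EY_{T'}(\tau)\rangle t^{s-1}\tau^{1-s}\dd t\dd\tau=\int_0^\infty\rho^{s-1}\int_0^\infty\langle Y_T(\rho\tau),EY_{T'}(\tau)\rangle\,\tau\dd\tau\dd\rho .
\]
By \eqref{eq:CD} it vanishes if $T$ meets $T'$. Otherwise, put $k=N-|T|-|T'|$. We have $k\ge1$, since complementary sets cannot both be short. The integral is then
\[
(-1)^{|T|+1}\int_0^\infty\frac{\rho^{s-1}\log^k\rho}{1-\rho^2}\dd\rho=(-1)^{|T|+1}\phi^{(k)}(s),
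\]
by differentiation of Euler's principal value integral $\mathrm{p.v.}\int_0^\infty\rho^{s-1}(1-\rho^2)^{-1}\dd\rho=\phi(s)$.
\end{proof}

Note that
\begin{equation}\label{eq:Lk}
\langle L^ke_T,e_{T'}\rangle=\begin{cases}(-1)^{|T|+k}k!,&T\cap T'=\varnothing,\ k=N-|T|-|T'|,\\0,&\text{otherwise.}\end{cases}
\end{equation}
For short cycles $a,b$, we can thus rewrite \eqref{eq:twist} as
\begin{equation}\label{eq:op}
\langle M_a(s),EM_b(2-s)\rangle=-\langle\phi(s-L)a,b\rangle .
\end{equation}

\subsection{The de Rham and Betti matrices}\label{subsec:res}
The numbers $\kappa$ come from a generalized inverse of a set inclusion matrix (cf.\ \cite{Bapat}).

\begin{lemma}[Inversion of $A$]\label{lm:inv}
If $v=Ap$ and $v'\in\im A$, then $\sum_{R,R'}v_R\mathbf D_{R,R'}v'_{R'}=\langle p,v'\rangle$.
\end{lemma}
\begin{proof}
Put $(A^-v)_S=\sum_R\kappa(R,S^c)v_R$, so that the sum in question is $\langle A^-v,v'\rangle$. Fix $k\in[0,N-1]$ and let $h=\max\{k,N-k-1\}$. For $|R|=k$ and $|S|=k+1$ we have $A^-_{S,R}=c_{|R\smallsetminus S|}$, where $c_i=(-1)^ii!(h-i)!/(h+1)!$. These numbers satisfy
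\[
ic_{i-1}+(h+1-i)c_i=\delta_{i,0}\qquad(0\le i\le h).
\]
If $h=N-k-1$, the left-hand side is $(AA^-)_{R',R}$ for $k$-sets with $|R\smallsetminus R'|=i$. If $h=k$, it is $(A^-A)_{S,S'}$ for $(k+1)$-sets with $|S'\smallsetminus S|=i$. In either case $AA^-A=A$ on vectors supported on $(k+1)$-sets. Hence $A^-v-p\in\ker A=(\im A)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}(a)]
By \eqref{eq:small}, we have $Y_a(t)=t^Ay_a+O(t^2|\log t|^N)$, where $y_T$ is the tensor product of the vectors $(1,0)$ for $j\in T$ and $(\gamma_j,-1)$ for $j\notin T$. Checking one factor at a time, we see that $a\mapsto y_a$ is bijective and that
\[
\langle y_a,y_b\rangle=\langle a,b\rangle,\qquad Ay_a=-y_{La}.
\]
For short $a$, subtracting $t^Ay_a$ from $Y_a$ on $(0,1)$ gives $M_a(s)=(s+A)^{-1}y_a+Q_a(s)$, with $Q_a$ holomorphic for $\re s>-2$. Integration by parts in \eqref{eq:sys} gives $EM_a(s+2)=-(s+A)M_a(s)$. Therefore
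\begin{equation}\label{eq:shift}
EM_a(s+2)=-y_a-(s+A)Q_a(s)\qquad(\re s>-2).
\end{equation}
Insert the formula for $M_a(s)$, and \eqref{eq:shift} for $EM_b(2-s)$, into \eqref{eq:op}. The term $-\langle(s+A)^{-1}y_a,y_b\rangle=-\langle(s-L)^{-1}a,b\rangle$ occurs on both sides. After cancelling it, we may set $s=0$. With $Q_a=Q_a(0)$ and the odd function $\psi(s)=\phi(s)-1/s$, the result is
\begin{equation}\label{eq:zero}
\langle y_a,Q_b\rangle-\langle Q_a,y_b\rangle-\langle Q_a,AQ_b\rangle=\langle\psi(L)a,b\rangle .
\end{equation}

Now let $a=L\tilde a$ and $b$ be cut. By \eqref{eq:shift}, $P_a=A(y_{\tilde a}-Q_a)$, and likewise $P_b=-y_b-AQ_b$ lies in $\im A$. By Lemma \ref{lm:inv} and \eqref{eq:zero}, the left-hand side of \eqref{eq:quad} equals
\begin{equation}\label{eq:form}
\langle y_{\tilde a}-Q_a,-y_b-AQ_b\rangle=-\langle\tilde a,b\rangle-\langle\psi(L)a,b\rangle .
\end{equation}
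Since $\psi^{(2l-1)}(0)=(-1)^l\pi^{2l}\mathsf B_{2l}/(2l)$, equation \eqref{eq:Lk} identifies the last term with the first line of \eqref{eq:Betti}. The involution $e_T\mapsto e_{T^c}$ turns $L$ into $A$ and multiplies $\langle\,,\rangle$ by $(-1)^N$. A second use of Lemma \ref{lm:inv} thus gives $-\langle\tilde a,b\rangle=\sum(-1)^{|T|}\kappa(T^c,T'^c)a_Tb_{T'}$. Only pairs with $|T|+|T'|=N+1$ contribute to this sum, and such pairs are never disjoint. This is the second line of \eqref{eq:Betti}.
\end{proof}

Setting $s=0$ in \eqref{eq:shift} also shows that, for a short cycle $a$,
\begin{equation}\label{eq:cut}
a\text{ is cut}\iff P_a\in\im A .
\end{equation}

\begin{remark}
Let all $x_j=1$. For $1\le i<N/2$, the average of the $e_T$ with $|T|=i$ is a multiple of $L^ie_\varnothing$, so it is cut. Write $M_{i,k}(s)$ for its moments with $|S|=k$. In Lemma \ref{lm:inv} we may take $p_S=\frac{k-1}{N-k+1}M_{i,k-2}(2)$ for $|S|=k\ge2$, and $p_S=0$ otherwise. Then \eqref{eq:quad} reads
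\begin{multline*}
\sum_{k=2}^{N-1}(-1)^k\binom Nk\frac{(k-1)(N-k)}{N-k+1}M_{i,k-2}(2)M_{j,N-1-k}(2)\\=(-1)^{i+l}\frac{(N-i)!(N-j)!}{N!}\frac{\pi^{2l}\mathsf B_{2l}}{(2l)!}
\end{multline*}
when $N+1-i-j=2l$, and the sum vanishes when $N+1-i-j$ is odd. The recursion $(N-k)M_{i,k+1}(s)=-sM_{i,k}(s)-kM_{i,k-1}(s+2)$ removes the derivatives. This gives the relations of \cite[Theorem 1.2]{Zhou}, up to the factor $2^{N+1}/N!$ and the normalizing powers of $\pi$.
\end{remark}

\section{Wro\'nskian algebra}\label{sec:W}
In \S\ref{subsec:op} we reduce the moments to Wro\'nskian entries. In \S\ref{subsec:irr} we prove irreducibility and \eqref{eq:WVW}. In \S\ref{subsec:thr} we collect the facts about monodromy that are needed later. Throughout, we use basic Picard--Vessiot theory as in \cite[Chapters 1--2]{vdPS}. In particular, Galois-stable subspaces of a solution space correspond to right factors of the operator, equivariant maps are given by operators in $\C(u)[D]$, and the dimension of the Galois group is the transcendence degree of the Picard--Vessiot field.

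\subsection{Wro\'nskian matrices and differential operators}\label{subsec:op}
Fix $\mathbf m$ and $s\in\{1,2\}$. Let $V$ be the span of the \emph{monomials} $f_T=\prod_{j\le n}Z_{T,j}$, where $T\subset[n]$. We use a classical theorem of Siegel \cite{Siegel} (see also \cite{Kolchin}): for distinct $\mu_1,\dots,\mu_p>0$, the equations $\vartheta^2Z=\mu_i^2t^2Z$ have joint differential Galois group $\mathrm{SL}_2(\C)^p$ over $\C(t)$. Hence the $d$ distinct monomials form a basis of $V$, and $V\cong\bigotimes_i\Sym^{k_i}\C^2$ is an irreducible Galois module. Different multisets $\mathbf m$ give non-isomorphic modules.

The \emph{exponent} of $f_T$ is $\sum_{j\in T}m_j-\sum_{j\in[n]\smallsetminus T}m_j$. Let $d_\lambda=d_{-\lambda}$ be the number of distinct monomials of exponent $\lambda$. The largest exponent is $\lambda_*=\sum_jm_j$, and $d_{\lambda_*}=1$. Let $\Sigma$ consist of $0$ and the thresholds. Symmetric cycles correspond to pairs $f,g\in V$, through
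\begin{equation}\label{eq:fg}
Y_{a,\varnothing}=K_0(\sqrt ut)f(t)+I_0(\sqrt ut)g(t).
\end{equation}
Such a cycle is short when $f$ involves only exponents $<\sqrt u$ and $g$ only exponents $<-\sqrt u$. On each chamber, the short symmetric cycles therefore form a space of dimension $d$.

\begin{proposition}[Reduction of moments]\label{prop:red}
The map $a\mapsto F_a$ is injective on short symmetric cycles. There is an operator of order $d$ over $\C(u)$ whose solution space on every chamber $J$ is $U_J$. Its solutions continue holomorphically along all paths in $\C\smallsetminus\Sigma$. For each $S$ and each $k\in\mathbb Z_{\geq0}$, there is an operator $\mathcal R\in\C(u)[D]$, independent of $J$, such that $M_{a,S}(s+2k)=\mathcal RF_a$ for all short symmetric $a$.
\end{proposition}
\begin{proof}
Suppose that $F_a=0$. The operator $4(uD^2+D)$ inserts a factor $t^2$ under the integral, so all even moments of $t^{s-1}Y_{a,\varnothing}(t)$ vanish. This function decays exponentially. Its cosine transform is thus holomorphic in a strip, with zero Taylor series at the origin. Hence $Y_{a,\varnothing}=0$. Taking $\sqrt u\notin\mathbf m$, we get $a=0$.

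Let $\mathcal O$ be the ring of rational functions of $u$ with no poles in $\C\smallsetminus\Sigma$. Let $\mathcal N$ be the free $\mathcal O$-module on symbols $t^{2k}Y_S$, where $k\ge0$ and $S$ is taken modulo permutations of equal masses $m_j$. Give this symbol the degree $2k+|S|$. Each graded piece of degree at least $N$ has rank $d$, because the parity of the degree determines whether $N\in S$. Define the $\mathcal O$-linear map
\[
\nabla(t^{2k}Y_S)=(s+2k)t^{2k}Y_S+\sum_{j\notin S}t^{2k}Y_{S\cup\{j\}}+\sum_{j\in S}x_j^2t^{2k+2}Y_{S\smallsetminus\{j\}} .
\]
For every short symmetric $a$, the evaluation $t^{2k}Y_S\mapsto M_{a,S}(s+2k)$ kills $\nabla\mathcal N$, by integration by parts. Moreover $D$ lifts to $\mathcal N$, since $2uD$ acts on the $N$-th Bessel factor as $\vartheta$ does.

The part of $\nabla$ that raises the degree is the transpose of $A+t^2E$ acting on $\bigotimes_i\Sym^{k_i}\C^2\otimes\C^2$. Its eigenvalues are $t(\lambda\pm\sqrt u)$, so its determinant is $t^{2d}\prod_\lambda(\lambda^2-u)^{d_\lambda}$. This part is therefore an automorphism of $\mathcal N[t^{-2}]$. In particular it is injective, and it maps degree $q$ onto degree $q+1$ for $q\ge N$. It follows that $\nabla$ is injective and that $\mathcal N/\nabla\mathcal N$ is a quotient of $\mathcal N_{\le N}/\nabla\mathcal N_{\le N-1}$.

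Two consequences follow. First, the moments of degree at most $N$ satisfy a first-order system with coefficients in $\mathcal O$, which gives the holomorphic continuation. Second, $H=\C(u)\otimes\mathcal N/\nabla\mathcal N$ has dimension at most $d$. A linear relation among the classes of $D^iY_\varnothing$ in $H$ is an operator that kills the $d$-dimensional space $U_J$ for every $J$. Hence the classes with $0\le i<d$ form a basis of $H$. Expanding $D^dY_\varnothing$ and $t^{2k}Y_S$ in this basis proves the remaining claims.
\end{proof}

From now on $(\mathbf m,s)$ is a type. Continuation into the upper half-plane identifies all the $U_J$ with one space $U$. By \eqref{eq:cut} and Proposition \ref{prop:red}, the subspace $U_J^\circ$ is cut out by differential equations over $\C(u)$ that do not depend on $J$. So the $U_J^\circ$ become one space $U^\circ$, the solution space of a monic operator $\mathcal L$.

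In the last chamber $u>\lambda_*^2$, the cycle \eqref{eq:fg} is short exactly when $g=0$. Thus $U=\mathcal HV$, where
\begin{equation}\label{eq:H}
\mathcal Hf(u)=\int_0^\infty K_0(\sqrt ut)f(t)t^{s-1}\dd t=u^{-s/2}\int_0^\infty K_0(t)f(t/\sqrt u)t^{s-1}\dd t .
\end{equation}
Let $L$ act on $V$ as the derivation $K_0\mapsto I_0\mapsto0$. On symmetric cycles, $L$ is then the map $(f,g)\mapsto(Lf,f+Lg)$. Hence $U^\circ=\mathcal H(L^2V)$ when $s=2$. The kernel of $L^2$ on $V$ is isomorphic to the kernel of $L$ on symmetric cycles. By the representation theory of $\mathfrak{sl}_2$, the dimension of the latter is the largest coefficient in \eqref{eq:r}. So $\mathcal L$ has order $r$. We have $r\ge n+1$ if $s=1$ and $r\ge n-1$ if $s=2$, and \eqref{eq:r} gives
\begin{equation}\label{eq:smallr}
r=1\iff(n,s)=(2,2),\qquad r=2\iff(n,s)\in\{(1,1),(3,2)\}.
\end{equation}

The last integral in \eqref{eq:H} converges on the universal cover of $|u|>\lambda_*^2$. Let $\sigma_\infty$ be the monodromy along a large counterclockwise circle. From $I_0(-z)=I_0(z)$ and
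\begin{equation}\label{eq:K}
K_0(e^{-\pi i}z)=K_0(z)+\pi iI_0(z),
\end{equation}
we obtain
\begin{equation}\label{eq:infty}
\sigma_\infty=(-1)^se^\nu,\qquad\text{where }\nu\,\mathcal Hf=\pi i\,\mathcal H(Lf).
\end{equation}
For both values of $s$, it follows that $U^\circ=(\sigma_\infty-1)^2U$.

\subsection{Irreducibility}\label{subsec:irr}
We transfer irreducibility from $V$ to $U^\circ$. This is a direct version of the Fourier transform method of Katz \cite{Katz}, which was applied to equal masses in \cite{MV}. Write $\theta=uD$ and $\Pi_k=\prod_{j=1}^k(\theta+j)^2$. Let $\mathcal E=\C(u)+\C(u)\log u$, and note that $\ker\Pi_k\subset\mathcal E$.

\begin{lemma}[Transfer of operators]\label{lm:transfer}
Let $\mathcal P=\sum_{j=0}^kp_j(\theta)u^{-j}$, with polynomials $p_j$. There is an operator $\widehat{\mathcal P}\in\C[t^2][\vartheta]$ such that $\Pi_k\mathcal P\mathcal Hf=\mathcal H\widehat{\mathcal P}f$ for all $f\in V$.
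\end{lemma}
\begin{proof}
Put $\Delta=u^{-1}\theta^2$. Integration by parts gives $\theta\mathcal H=-\frac12\mathcal H(\vartheta+s)$, and Bessel's equation gives $\Delta\mathcal H=\frac14\mathcal Ht^2$. Since $\Delta^j=\Pi_ju^{-j}$, the operator $\Pi_k\mathcal P$ is a polynomial in $\theta$ and $\Delta$.
\end{proof}

Every operator over $\C(u)$ takes the form required here after left multiplication by a non-zero rational function. Also, $\mathcal H$ is injective on all the functions to which we apply it, by the cosine transform argument in Proposition \ref{prop:red}.

\begin{proposition}[Irreducibility]\label{prop:irr}
\textup{(a)} If $\mathcal P\in\C(u)[D]$ kills a non-zero element of $U$, then $\mathcal PU\subset\mathcal E$ and $\mathcal PU^\circ=0$. Hence every non-zero Galois-stable subspace of $U$ contains $U^\circ$, the operator $\mathcal L$ is irreducible, and $\mathcal LU\subset\mathcal E$.

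\textup{(b)} The relation \eqref{eq:WVW} holds, with $\mathbf V$ and $\mathbf C$ as in Theorem \ref{thm:W}.
\end{proposition}
\begin{proof}
(a) Normalize $\mathcal P$ as in Lemma \ref{lm:transfer}. If $\mathcal P\mathcal Hf=0$ with $f\ne0$, then $\widehat{\mathcal P}f=0$. As $V$ is irreducible, $\widehat{\mathcal P}V=0$. Thus $\Pi_k\mathcal PU=0$ and $\mathcal PU\subset\mathcal E$. Finally, $\mathcal PU^\circ=(\sigma_\infty-1)^2\mathcal PU=0$.

(b) Reduce the operators of Proposition \ref{prop:red} modulo $\mathcal L$. This gives a matrix $\mathbf R$ over $\C(u)$, independent of $J$, with $M_a(s)=\mathbf R\cdot(F_a,\dots,D^{r-1}F_a)^\T$ for $F_a\in U_J^\circ$. Substitution into Theorem \ref{thm:quad} yields \eqref{eq:WVW}. For instance, $\mathbf V=(E\mathbf R)^\T\mathbf DE\mathbf R$ when $s=2$. The forms \eqref{eq:form} and \eqref{eq:op} (at $s=1$) are $(-1)^{N+1}$-symmetric, because $L$, $\psi(L)$ and $\phi(1-L)$ are skew-adjoint.

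By \eqref{eq:WVW}, the Galois group preserves $\mathbf C$. By (a), $\mathbf C$ is therefore zero or invertible. It is non-zero in the last chamber. Indeed, for $s=1$ the cycles $e_{[n]}$ and $e_\varnothing$ pair to $\pm\phi'(1)\ne0$. For $s=2$, pair $e_{[n]}$ with the sum of the $e_{T'}$ over all $2$-subsets $T'\subset[n]$. Both cycles are cut, and each $T'$ contributes $(-1)^{n+1}/(n(n-1))$. Hence $\mathbf V$ is invertible, and so is $\mathbf C$ in every chamber.
\end{proof}

\subsection{Threshold behavior}\label{subsec:thr}
For $\lambda\ge0$, let $\sigma_\lambda$ be the monodromy along a small counterclockwise loop around $\lambda^2$, reached from the upper half-plane. Write $\sigma_*=\sigma_{\lambda_*}$. The $\sigma_\lambda$ with $\lambda^2\in\Sigma$, together with $\sigma_\infty$, generate the monodromy group, and any one of these generators can be omitted. Put
\[
\lambda_\flat=2\max_jm_j-\lambda_*,\qquad\varepsilon=n+2-2s .
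\]
Since $L^nV=\C f_{[n]}$, the operator $\nu^\varepsilon$ has rank one on $U^\circ$, and $\nu^{\varepsilon+1}$ vanishes there.

\begin{lemma}[Local monodromy]\label{lm:loc}
\textup{(a)} On $U^\circ$, the operator $\sigma_*-1$ has rank one, and
\begin{equation}\label{eq:trace}
\tr\big((\sigma_*-1)\nu^\varepsilon\big)=(-1)^{n+1}4^{2-s}\,n!.
\end{equation}

\textup{(b)} Let $\eta$ span the image of $\sigma_*-1$. There is an invertible power series $\omega_s$, depending only on $s$, such that $\Phi=\omega_s(\nu)\eta$ is fixed by every $\sigma_\lambda$ with $\max\{0,\lambda_\flat\}<\lambda<\lambda_*$.

\textup{(c)} For all other $\lambda>0$, we have $\rk(\sigma_\lambda-1)\le1$. If $0\le\lambda<\lambda_\flat$, then $\sigma_\lambda$ is unipotent.

\textup{(d)} If $r\ge3$, then $\sigma_0$ has the eigenvalue $1$ on $U^\circ$.
\end{lemma}
\begin{proof}
For $\lambda>0$, consider the monomial basis of $U_J$ on the chamber just above $\lambda^2$. All its members converge in a complex neighborhood of $\lambda^2$, except for the $d_\lambda$ integrals of $K_0(\sqrt ut)f$ with $f$ of exponent $\lambda$. On the first chamber, the integrals of $K_0(\sqrt ut)f$ and $I_0(\sqrt ut)f$ with $f$ of negative exponent transform by \eqref{eq:K}. Hence
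\begin{equation}\label{eq:rank}
\begin{gathered}
\rk(\sigma_\lambda-1)\le d_\lambda\quad\text{for }\lambda>0,\\
\sigma_0\text{ is unipotent on a stable subspace of codimension $d_0$ in }U.
\end{gathered}
\end{equation}

(a) Let $F_0=\mathcal Hf_\varnothing$, and let $G=\int_0^\infty I_0(\sqrt ut)f_\varnothing(t)t^{s-1}\dd t\in U$, which is \eqref{eq:G} when $s=2$. The first integral in \eqref{eq:H} represents $F_0$ for $|\arg u|\le\pi$. Comparing $\arg u=\pi$ with $\arg u=-\pi$ by means of \eqref{eq:K}, we find $\pi iG=(\sigma_\infty^{-1}-1)F_0$.

The function $G$ is holomorphic near the half-line $(-\infty,\lambda_*^2)$. The loops defining $\sigma_*$ and $\sigma_\infty$ both leave the upper half-plane through this half-line and return through $(\lambda_*^2,\infty)$. So $\sigma_*G=\sigma_\infty G$. With $\eta=(\sigma_*-1)G$, equation \eqref{eq:infty} gives
\begin{equation}\label{eq:Geta}
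\pi iG=\big((-1)^se^{-\nu}-1\big)F_0,\qquad\pi i\,\eta=\big(2-2(-1)^s\cosh\nu\big)F_0 .
\end{equation}
In particular $0\ne\eta\in U^\circ$. Let $\ell(\mathcal Hf)$ be the coefficient of $f_{[n]}$ in $f$. As $\sigma_*$ fixes $\ker\ell$ pointwise, we have $(\sigma_*-1)F=\ell(F)\eta/\ell(G)$ for all $F\in U$. This is non-zero for $F=\mathcal Hf_{[n]}\in U^\circ$.

The trace in \eqref{eq:trace} is $\ell(\nu^\varepsilon\eta)/\ell(G)$. Now $\ell(\nu^jF_0)\ne0$ only for $j=n$. By \eqref{eq:Geta}, the coefficient of $\nu^nF_0$ in $\pi iG$ is $(-1)^{s+n}/n!$. In $\pi i\nu^\varepsilon\eta$ it is $4$ if $s=1$, and $-1$ if $s=2$. This proves \eqref{eq:trace}.

(b) Take $\Phi=G$ if $s=1$, and $\Phi=G+\mathcal H(Lf_\varnothing)$ if $s=2$. By \eqref{eq:Geta}, we have $\Phi=\omega_s(\nu)\eta$ with
\[
\omega_1(z)=-\frac1{1+e^z},\qquad\omega_2(z)=\frac{e^{-z}-1+z}{2-2\cosh z},\qquad\omega_s(0)=-\frac12 .
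\]
The monomials in $Lf_\varnothing$ have exponents $2m_j-\lambda_*\le\lambda_\flat$. So $\Phi$ is holomorphic in the region $\max\{0,\lambda_\flat\}<\re\sqrt u<\lambda_*$.

(c) Fix an index $j$ with $m_j$ maximal. A set containing $j$ has exponent at least $\lambda_\flat$, with equality only for $\{j\}$. Every other set has exponent at most $-\lambda_\flat$, with equality only for $[n]\smallsetminus\{j\}$. If $\lambda_\flat>0$, it follows that $d_{\lambda_\flat}=1$ and that $d_\lambda=0$ for $0\le\lambda<\lambda_\flat$. Also $d_\lambda\le1$ for $\lambda\ge\lambda_*$. Now apply \eqref{eq:rank}.

(d) If $\lambda_\flat\ge0$, the last paragraph gives $d_0\le2<r$, and \eqref{eq:rank} applies. If $\lambda_\flat<0$, then $a=Le_{\{N\}}$ is a non-zero symmetric cut cycle for small $u$, and $F_a$ is holomorphic at $u=0$.
\end{proof}

\section{Completeness of the quadratic relations}\label{sec:Gal}
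In \S\ref{subsec:one} we treat a single type. In \S\ref{subsec:many} we show that different types are independent. In \S\ref{subsec:app} we add the uncut integrals, prove Theorem \ref{thm:complete}, and discuss its scope.

We repeatedly use the fact that the monodromy group meets every connected component of the Galois group. This holds because an algebraic function with trivial monodromy is rational.

\subsection{The Galois group of one type}\label{subsec:one}
Let $\mathcal G\subset\mathrm{GL}(U^\circ)$ be the Galois group of $\mathcal L$, with identity component $\mathcal G^0$ and Lie algebra $\mathfrak g$. It preserves the non-degenerate form $\beta$ with matrix $\mathbf C$. By \eqref{eq:infty}, $\nu\in\mathfrak g$.

\begin{proposition}[The identity component]\label{prop:Lie}
The group $\mathcal G^0$ acts irreducibly on $U^\circ$.
\end{proposition}
\begin{proof}
We may assume $r\ge2$, so that $\varepsilon\ge1$. By Proposition \ref{prop:irr} and Clifford's theorem, $U^\circ$ is the direct sum of its $\mathcal G^0$-isotypic components, and $\mathcal G$ permutes them transitively. They share a dimension and a multiplicity. The multiplicity divides $\rk\nu^\varepsilon=1$, so the components are irreducible. Their dimension is at least $2$, since they are stable under the non-zero nilpotent operator $\nu$.

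An element $\sigma\in\mathcal G$ with $\rk(\sigma-1)\le1$ therefore fixes a non-zero vector in each component, and so preserves each component. In particular this holds for $\sigma_*$. Hence $\eta$ lies in a single component $U^{(1)}$, and so does $\Phi=\omega_s(\nu)\eta\ne0$. By Lemma \ref{lm:loc}(b) and (c), every $\sigma_\lambda$ with $\lambda>0$ preserves $U^{(1)}$. So does $\sigma_\infty=\pm e^\nu$. These elements generate the monodromy group. Thus $\mathcal G$ preserves $U^{(1)}$, and $U^{(1)}=U^\circ$.
\end{proof}

The remaining step is the standard argument with vanishing cycles (cf.\ \cite[\S4.4]{Deligne} and \cite{BH}).

\begin{proof}[Proof of Theorem \ref{thm:W}]
Only the statement on $\mathcal G$ is left. If $r=1$, then $\sigma_*=-1$ and we are done. Let $r\ge2$. The orbit $\Omega=\mathcal G^0\eta$ is an irreducible variety, and it spans $U^\circ$ by Proposition \ref{prop:Lie}.

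Suppose that $n$ is odd. Then $\sigma_*$ is a symplectic transvection. Identify $\mathfrak{sp}(U^\circ)$ with $\Sym^2U^\circ$. Taking logarithms of the conjugates of $\sigma_*$, we get $v^2\in\mathfrak g$ for all $v\in\Omega$. The bracket $[v^2,v'^2]$ is a non-zero constant times $\beta(v,v')vv'$. So $vv'\in\mathfrak g$ on a dense subset of $\Omega\times\Omega$, and hence on all of it. Thus $\mathfrak g=\mathfrak{sp}(U^\circ)$.

Suppose that $n$ is even. Then $\sigma_*$ is the reflection in the non-isotropic vector $\eta$, which we rescale so that $\beta(\eta,\eta)=1$. The function $\beta$ is not constant on $\Omega\times\Omega$, for otherwise all $v-\eta$ would be orthogonal to $\Omega$, and $\Omega$ would be a point. So the pairs with $\beta(v,v')\notin[-1,1]$ form a non-empty open set in the complex topology, which is Zariski dense. For such a pair, the product of the two reflections is a rotation of infinite order in the non-degenerate plane spanned by $v,v'$. Hence $v\wedge v'\in\mathfrak g$ for these pairs, and then for all pairs. Thus $\mathfrak g=\mathfrak{so}(U^\circ)$. Since $\det\sigma_*=-1$, we get $\mathcal G=\mathrm O(U^\circ)$.
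\end{proof}

\subsection{Independence of different types}\label{subsec:many}
We now let $\mathcal G$ be the joint Galois group of the spaces $U^\circ$ of finitely many distinct types. Loops are taken in the complement of the union of their sets $\Sigma$. Primes mark objects belonging to a second type.

\begin{lemma}[Distinct types are not isomorphic]\label{lm:iso}
If $U^\circ\cong U'^\circ$ as $\mathcal G$-modules, then $(\mathbf m,s)=(\mathbf m',s')$.
\end{lemma}
\begin{proof}
The eigenvalue of $\sigma_\infty$ gives $s=s'$. An isomorphism $\iota$ is given by a differential operator. After clearing denominators, we have $\mathcal PF=\mathcal P'\iota F$ for $F\in U^\circ$, where $\mathcal P$ is as in Lemma \ref{lm:transfer} and $0\ne\mathcal P'\in\C[u^{-1}]$. Write $F=\mathcal Hf$ and $\iota F=\mathcal Hf'$. Applying $\Pi_k$ for a large $k$, we obtain $\widehat{\mathcal P}f=\widehat{\mathcal P}'f'$.

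If $\mathbf m\ne\mathbf m'$, then $\widehat{\mathcal P}V$ and $\widehat{\mathcal P}'V'$ are quotients of non-isomorphic irreducible modules, so they meet only in $0$. Then $\Pi_k\mathcal P'\iota F=0$ for all $F\in U^\circ$, and $U'^\circ\subset\mathcal E$. This contradicts Lemma \ref{lm:loc}(a).
\end{proof}

\begin{lemma}[Absence of quadratic twists]\label{lm:twist}
Let $r\ge2$, and let $\chi\colon\mathcal G\to\{\pm1\}$ be a character. Suppose that a linear bijection $\iota\colon U^\circ\to U'^\circ$ satisfies $\iota g=\chi(g)g\iota$ for all $g\in\mathcal G$. Then $(\mathbf m,s)=(\mathbf m',s')$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:iso}, it suffices to show that $\chi$ is trivial on the monodromy group. We have $\chi(g)=1$ whenever $g$ is unipotent on one of the two spaces and has the eigenvalue $1$ on the other. By Lemma \ref{lm:loc}(b) and (c), every $\sigma_\lambda$ with $\lambda>0$ has the eigenvalue $1$ on both spaces. If $r=2$, both types are symplectic by \eqref{eq:smallr}. These $\sigma_\lambda$ are then unipotent, and $\chi(\sigma_\lambda)=1$.

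The number $\lambda_*$ is the largest $\lambda$ for which $\sigma_\lambda$ is not scalar, so $\lambda_*=\lambda_*'$. We have $\chi(\sigma_*)=1$ for $r\ge3$ too, since $\sigma_*$ fixes a hyperplane on both sides. Also $\iota$ commutes with $\nu$, the logarithm of the unipotent part of $\sigma_\infty$. Hence $\varepsilon=\varepsilon'$, and the traces \eqref{eq:trace} agree. If $(s,s')=(1,2)$, this gives $n'=n+2$ and $4\,n!=(n+2)!$, which is impossible. By symmetry, $s=s'$, and so $\chi(\sigma_\infty)=1$. This finishes the case $r=2$.

Let $r\ge3$, and assume $\lambda_\flat\ge\lambda_\flat'$. As $\iota\eta$ is proportional to $\eta'$, the vector $\iota\Phi$ is proportional to $\Phi'$. By Lemma \ref{lm:loc}(b), we get $\chi(\sigma_\lambda)=1$ for all $\lambda>\max\{0,\lambda_\flat\}$. If $0\le\lambda<\lambda_\flat$, then $\sigma_\lambda$ is unipotent on $U^\circ$ and has the eigenvalue $1$ on $U'^\circ$, by Lemma \ref{lm:loc}(b)--(d). Again $\chi(\sigma_\lambda)=1$. The only generator left is the one with $\lambda=\max\{0,\lambda_\flat\}$, and it can be omitted.
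\end{proof}

The next proof is a variant of the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{Katz}, adapted to cover the small ranks.

\begin{proposition}[Product structure]\label{prop:prod}
The Lie algebra $\mathfrak g$ of $\mathcal G$ is the direct sum of the Lie algebras $\mathfrak g_i$ of the individual types.
\end{proposition}
\begin{proof}
We may discard the types with $r=1$. By \eqref{eq:smallr}, the algebra $\mathfrak{so}_2$ does not occur. Each $\mathfrak g_i$ is therefore simple, or is $\mathfrak{so}_4$, whose two simple ideals are exchanged by a reflection. In all cases $\mathfrak g_i$ is an irreducible $\mathcal G$-module. The algebra $\mathfrak g\subset\bigoplus_i\mathfrak g_i$ maps onto each summand, so it is semisimple. The ideal $\mathfrak h_i$ complementary to the kernel of $\mathfrak g\to\mathfrak g_i$ is a minimal $\mathcal G$-stable ideal. If the $\mathfrak h_i$ are pairwise distinct, their sum is direct and we are done.

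Otherwise there is a $\mathcal G$-equivariant isomorphism of Lie algebras $\alpha\colon\mathfrak g_i\to\mathfrak g_j$ with $i\ne j$. The two types have the same $\lambda_*$, namely the largest $\lambda$ for which $\sigma_\lambda$ acts non-trivially on the Lie algebra. The action of $\sigma_*$ has order $2$ in the orthogonal case and infinite order in the symplectic case. So the two forms have the same symmetry, and $r_i=r_j$. We identify the two spaces by an isometry.

Every automorphism of $\mathfrak{sp}_r$, or of $\mathfrak{so}_r$ with $r\ge3$ and $r\ne8$, is conjugation by an isometry. For $\mathfrak{so}_8$ the outer automorphism group is $\mathfrak S_3$, and the isometries give the subgroup of order $2$ generated by the class of a reflection. Since $\alpha$ intertwines two reflections, its class centralizes this subgroup and hence lies in it. So $\alpha$ is always conjugation by an isometry $\iota$. By Schur's lemma, $\iota g=\chi(g)g\iota$ with a scalar $\chi(g)$, and $\chi(g)^2=1$ because all these maps are isometries. This contradicts Lemma \ref{lm:twist}.
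\end{proof}

\subsection{Applications to Feynman diagrams}\label{subsec:app}
\begin{proof}[Proof of Theorem \ref{thm:complete}]
(a) We use induction on $n$. For $n=0$, the moments are constant multiples of $u^{-k/2}$. If $T'$ arises from $T$ by transposing two lines of equal mass, then the Wro\'nskian identity $K_0\vartheta I_0-I_0\vartheta K_0=1$ shows that $Y_{T,S}-Y_{T',S}$ is either $0$ or, up to sign, the corresponding product with those two lines deleted. Deleting them preserves shortness. We may therefore replace $e_T$ by its symmetric average $a$.

Proposition \ref{prop:red} gives $M_{a,S}(k)=\mathcal RF_a$. Divide $\mathcal R$ by $\mathcal L$ on the right, and use $\mathcal LU\subset\mathcal E$. In the excluded case $(n,s)=(1,2)$, Proposition \ref{prop:red} still applies, and $U\subset\mathcal E$ by the classical evaluations $\mathcal Hf_{\{1\}}=1/(u-m_1^2)$ and $\mathcal Hf_\varnothing=\frac12\log(u/m_1^2)/(u-m_1^2)$.

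(b) Since $\mathcal L_iU_i\subset\mathcal E$, the function $\log u$ and the entries of the $\mathbf W_i,\mathbf X_i$ generate a Picard--Vessiot field over $\C(u)$ that contains all $U_i$. Let $\widehat{\mathcal G}$ be its Galois group, and let $\mathcal G'$ be the normal subgroup fixing $\log u$, so that $\widehat{\mathcal G}/\mathcal G'\cong(\C,+)$. By Proposition \ref{prop:prod}, $\mathcal G$ is reductive and has no non-trivial unipotent quotient. Hence $\mathcal G'$ maps onto $\mathcal G$. Let $\mathcal K$ be the kernel.

The group $\mathcal G'$ acts trivially on $U_i/U_i^\circ\cong\mathcal L_iU_i$. So $g\mapsto g-1$ identifies $\mathcal K$ with a $\mathcal G$-submodule of $\bigoplus_i\Hom(U_i/U_i^\circ,U_i^\circ)$. The $U_i^\circ$ are irreducible and, by Lemma \ref{lm:iso}, pairwise non-isomorphic. Therefore
\[
\mathcal K=\bigoplus_i\Hom(U_i/U_i^{\mathcal K},U_i^\circ),
\]
where $U_i^{\mathcal K}\supset U_i^\circ$ is the fixed space of $\mathcal K$. On $U_i^{\mathcal K}$, the group $\mathcal G'$ acts through the reductive group $\mathcal G$, so $U_i^{\mathcal K}=U_i^\circ\oplus U_i^{\mathcal G'}$. The last summand is $\widehat{\mathcal G}$-stable and does not contain $U_i^\circ$. It vanishes by Proposition \ref{prop:irr}(a). The transcendence degree of our field is thus
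\begin{equation}\label{eq:trdeg}
\dim\widehat{\mathcal G}=1+\sum_i\Big(\frac{r_i(r_i-(-1)^{n_i})}2+r_i(d_i-r_i)\Big).
\end{equation}

Over an algebraic closure of $\mathbb F$, a linear change of variables turns \eqref{eq:gens} into the defining equations of the groups $\mathrm{SO}_{r_i}$ or $\mathrm{Sp}_{r_i}$, which are smooth and connected. The variables for $\log u$ and the $\mathbf X_i$ remain free. So \eqref{eq:gens} generates a prime ideal of dimension \eqref{eq:trdeg}. It is contained in the ideal of all relations, which is prime of the same dimension. The two ideals coincide.

For a single symplectic type, the same argument works over $\C(u)$ with \eqref{eq:WVW} alone. For a single orthogonal type, \eqref{eq:WVW} defines a smooth scheme with two geometric components, given by $\det\mathbf W=\pm w$. Since $\sigma_*w=-w$, they are conjugate over $\C(u)$. The ideal generated by \eqref{eq:WVW} is therefore again prime, and we conclude as before.
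\end{proof}

\begin{corollary}[Equal masses]
For every $m\ge1$, Zhou's relation \eqref{eq:Zhou} generates all polynomial relations over $\C(u)$ among the entries of $\mathbf W_m$.
\end{corollary}
\begin{proof}
Take $n=m+1$ unit masses and $s=2$, so that $r=m$. The $m$ functions in \cite[Theorem 1.1]{Zhou} lie in $U$. They span the solution space of Vanhove's operator \cite[\S2.1]{Zhou}, so they span $U^\circ$ by Proposition \ref{prop:irr}(a). An invariant form on an irreducible module is unique up to a scalar. Hence \eqref{eq:Zhou} is a constant multiple of \eqref{eq:WVW}, and Theorem \ref{thm:complete}(b) applies.
\end{proof}

\begin{corollary}[Algebraic independence of sunrise integrals]
For each multiset $\mathbf m$ of at least two positive masses, let $G_{\mathbf m}$ be the integral \eqref{eq:G}, and let $r(\mathbf m)$ be given by \eqref{eq:r} with $s=2$. The functions $D^jG_{\mathbf m}$, for all $\mathbf m$ and all $0\le j<r(\mathbf m)$, are algebraically independent over the field generated over $\C(u,\log u)$ by the entries of the matrices $\mathbf W$ of all types.
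\end{corollary}
\begin{proof}
By \eqref{eq:Geta}, $G_{\mathbf m}\notin U^\circ$. Its derivatives can thus be taken as a column of $\mathbf X$, and the equations \eqref{eq:gens} do not involve $\mathbf X$.
\end{proof}

Theorem \ref{thm:complete} concerns functions of $u$. It makes no claim about their values at a given point, where further relations do occur, as the on-shell moments with eight Bessel factors show \cite[\S4.2]{Zhou}. Completeness for such numbers is a problem in transcendence theory that our method does not reach. We have also not treated completeness for families in which the moving mass is carried by several lines at once, although Theorem \ref{thm:quad} applies to them.

\end{document}
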